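\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\br}{{\bf r}}
\newcommand{\by}{{\bf y}}
\begin{document}
\title{Absence of Collective Transverse Pinning in the Moving Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the transverse response of a vortex lattice driven over random pins. A finite transverse critical force is regarded as the signature of the resulting moving glass. We prove that in the elastic theory of this phase, with bounded random-phase pinning and above an explicit velocity, it is a finite size effect. Its average decays at least as the inverse sample length, in every dimension. The bulk transverse mobility lies between two explicit bounds which do not depend on temperature and tend to the flux flow value at high velocity. For Gaussian or Poisson disorder, rare strong pins can leave at most a superexponentially small threshold, far below the collective pinning estimate. Transverse locking is also excluded in an infinite elastic lattice of discrete vortices.
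\end{abstract}
\maketitle

Weak impurities, none of which could hold an elastic lattice by itself, pin it when they act together. This collective pinning sets the critical current of type II superconductors \cite{Blatter} and the threshold field of charge density waves. How much of it survives when the lattice slides is an old question. Koshelev and Vinokur proposed that a fast lattice recrystallizes \cite{KV}. Giamarchi and Le Doussal found that the density modulation transverse to the motion still feels static disorder \cite{GL}. In their moving glass the vortices follow fixed channels, and a Larkin argument gives a threshold for transverse motion,
\begin{equation}
f_c\sim(\Delta/v)^{2/(3-d)} .
\label{larkin}
\end{equation}
Here $\Delta$ is the disorder strength and $v$ the velocity; in $d=3$ the decay is exponential in $v$. A functional renormalization group analysis supported this picture, and $f_c$ was proposed as the order parameter of the phase at $T=0$ \cite{LG}. At low $T>0$ this theory and that of the moving smectic \cite{BMR} predict a rounded threshold.

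Moon, Scalettar and Zim\'anyi observed both the channels and a transverse threshold in molecular dynamics, and inferred from several system sizes that the threshold is a bulk property \cite{MSZ}. Later simulations agreed \cite{OR,Fangohr} and found further locking steps \cite{RR}. A threshold has also been reported in experiment \cite{Lefebvre}; see Ref.~\cite{Review} for a review. The one contrary indication we know of is a phase field crystal simulation in which the threshold fell with size, an effect tentatively ascribed to defects \cite{Granato}.

In this Letter we prove that Eq.~(\ref{larkin}) fails in the elastic theory itself. For bounded pinning and large $v$ we show that $\overline{f_c}$ vanishes at least as fast as $1/L$, where $L$ is the length along the flow, and we bound the whole transverse IV curve from both sides. We then treat unbounded disorder, and finally discrete vortices in an infinite sample. The proofs combine three familiar tools: the no-passing rule \cite{Middleton}, statistical tilt symmetry \cite{STS}, and the Fisher--Kolmogorov bound on the speed of a front \cite{Saarloos}. Comparison functions have been used before to prove that interfaces are pinned \cite{DDS}. Ours contains a kink which the flow carries around the sample.

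We start from the moving glass equation \cite{GL,LG} for the transverse displacement $u(\br,t)$,
\begin{equation}
\Lop u\equiv\eta(\partial_t+v\partial_x)u-c\nabla^2u=F(\br,u)+f+\zeta .
\label{eom}
\end{equation}
Here $\br=(x,\by)$, $\eta$ is the friction, $c$ the elastic modulus and $f$ the transverse force. The sample is periodic, with length $L$ along $x$ and width $W$ in the other $d-1$ directions. The thermal noise $\zeta$ is Gaussian, white in time, independent of the pins, and cut off to finitely many Fourier modes. Its strength is arbitrary and may be zero. The pinning force is a sum over finitely many pins and their periodic images,
\begin{equation}
F(\br,u)=\sum_j g_j(\br-{\bf R}_j,\,u-\beta_j).
\label{pins}
\end{equation}
Each $g_j$ is smooth and has period $a$ in $u$, where $a$ is the spacing of the vortex rows. It vanishes for $|x-X_j|\ge b$, where $X_j$ is the $x$ component of ${\bf R}_j$. The phases $\beta_j$ are uniform modulo $a$, and independent of each other and of all positions and shapes. The force correlator is then a periodic function of $u-u'$, as in the renormalization group treatments. Positions and shapes may have any distribution with $\overline{\max|F|}<\infty$, the bar denoting the disorder average. We write
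\[
K_j(\br)=\max_u|\partial_ug_j(\br-{\bf R}_j,u)| .
\]

The difference of two solutions with the same noise obeys a linear parabolic equation, so ordered solutions stay ordered. This is the no-passing rule. Together with periodicity in $u$, it makes $a+\max_\br u(\br,t)$ subadditive in time for the solution starting from zero. Moreover $\max u-\min u=o(t)$, since $F$ is bounded and all nonuniform modes are damped. By the subadditive ergodic theorem \cite{Kingman}, each sample has a transverse velocity $V(f)=\lim u/t$, independent of the initial state and, almost surely, of the noise history. It is nondecreasing in $f$, and $|\eta V-f|\le\max|F|$. We define
\[
f_+=\sup\{f:V\le0\},\qquad f_-=\inf\{f:V\ge0\},
\]
and call $f_c=(f_+-f_-)/2$ the critical force.

We use the no-passing rule in the following form. Let $U$ be periodic in $\br$, with $U/t\to V_U$. Then
\begin{equation}
\Lop U-F(\br,U)-\zeta\le f\quad\Longrightarrow\quad V_U\le V(f),
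\label{comp}
\end{equation}
and likewise with both inequalities reversed. Indeed, after a shift by a multiple of $a$, $U$ starts below the true solution and remains there.

Our first result concerns bounded pinning. {\it Suppose that $\sum_jK_j(\br)\le K$ everywhere, for a nonrandom $K>0$, and that}
\begin{equation}
v>v_*\equiv2\sqrt{cK}/\eta .
\label{vstar}
\end{equation}
{\it Then for all $d$, $L$, $W$ and $T\ge0$,}
\begin{equation}
\overline{f_c}\le\frac{(\eta v+Kb)\,a}{2L}.
\label{main}
\end{equation}
{\it With $v_\pm=v\pm v_*$, any two forces $f_1<f_2$ satisfy}
\begin{align}
\overline V(f_2)-\overline V(f_1)&\ge v_-\Big[\frac{f_2-f_1}{\eta v+Kb}-\frac aL\Big],\label{lower}\\
\overline V(f_2)-\overline V(f_1)&\le v_+\Big[\frac{f_2-f_1}{\eta v-Kb}+\frac aL\Big],\label{upper}
\end{align}
{\it where Eq.~(\ref{upper}) also assumes $\eta v>Kb$.}

To prove this we first shear the disorder. Choose $s\ge0$ such that $sL$ is a multiple of $a$, and replace each phase by $\tilde\beta_j=\beta_j-sX_j$. Periodic images keep equal phases modulo $a$, and the new phases are again independent and uniform. The sheared force $\tilde F$ therefore has the same distribution as $F$. Let $\tilde u$ solve Eq.~(\ref{eom}) with $\tilde F$, force $f$ and the same noise. Tildes will mark all quantities of that sample. As a trial function for the original sample we take
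\begin{equation}
U=\tilde u+sx-h ,
\label{trial}
\end{equation}
where $h(x+L,\by,t)=h(x,\by,t)+sL$, so that $U$ is periodic. Substitution gives
\begin{equation}
\Lop U-F(\br,U)-\zeta=f+\eta vs-\Lop h+E ,
\label{resid}
\end{equation}
with $E=\tilde F(\br,\tilde u)-F(\br,U)$. Let $\|w\|$ be the distance from $w$ to the nearest multiple of $a$. It obeys the triangle inequality. The two arguments of $g_j$ in $E$ differ by $s(x-X_j)-h$, so
\begin{equation}
|E|\le\sum_jK_j(\br)\,\|s(x-X_j)-h\|\le K\big(bs+\|h\|\big).
\label{error}
\end{equation}

Next we choose $h$ so that $\Lop h$ absorbs the term $K\|h\|$. We build it from the kink
\[
\theta(\xi)=a\sigma,\qquad \sigma=1/(1+e^{-\xi}),
\]
for which $\theta'=a\sigma(1-\sigma)$ and $\theta''=(1-2\sigma)\theta'$. It satisfies
\begin{equation}
2\theta'\mp\theta''\ge\|\theta\|,\qquad 2\theta'\ge\|\theta\|,\qquad|\theta''|\le\theta' .
\label{kink}
\end{equation}
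To check the first inequality, write $2\theta'-\theta''=a\sigma(1-\sigma)(1+2\sigma)$. For $\sigma\le1/2$ we have $(1-\sigma)(1+2\sigma)\ge1$, and for $\sigma\ge1/2$ we have $\sigma(1+2\sigma)\ge1$. The other sign follows from $\sigma\to1-\sigma$, and the second inequality is the mean of the two.

Put $\lambda=\sqrt{K/c}$, so that $\eta v_*\lambda=2K$ and $c\lambda^2=K$. A kink moving at velocity $v_\mp$ then obeys
\[
\Lop\,\theta\big(\lambda(x-v_\mp t)\big)=\pm K(2\theta'\mp\theta'').
\]
Set $s=a/L$ and repeat the kink with period $L$,
\begin{equation}
h_\mp=\sum_{l\in\mathbb Z}\Big[\theta\big(\lambda(x-lL-v_\mp t)\big)-a\,{\bf 1}_{l<0}\Big].
\label{train}
\end{equation}
The sum converges exponentially, and $h_\mp-s(x-v_\mp t)$ is periodic and bounded. Equation (\ref{kink}) and the triangle inequality give $\Lop h_-\ge K\|h_-\|$ and $\Lop h_+\le-K\|h_+\|$.

Let $\delta_\pm=(\eta v\pm Kb)s$. For $h=h_-$ the right side of Eq.~(\ref{resid}) is at most $f+\delta_+$, and $U$ drifts with velocity $\tilde V(f)+v_-s$. For $h=h_+$ it is at least $f+\delta_-$, and the drift is $\tilde V(f)+v_+s$. By Eq.~(\ref{comp}), every sample obeys
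\begin{equation}
\begin{split}
V(f+\delta_+)&\ge\tilde V(f)+v_-s,\\
V(f+\delta_-)&\le\tilde V(f)+v_+s .
\end{split}
\label{key}
\end{equation}
If $f>\tilde f_-$ then $\tilde V(f)\ge0$, and so $V(f+\delta_+)>0$. Hence $f_+\le\tilde f_-+\delta_+$. Since $\tilde f_-$ and $f_-$ have the same finite mean, Eq.~(\ref{main}) follows. Now average Eq.~(\ref{key}). Iterating the first line $\lfloor(f_2-f_1)/\delta_+\rfloor$ times and the second $\lceil(f_2-f_1)/\delta_-\rceil$ times, and using the monotonicity of $\overline V$, gives Eqs.~(\ref{lower}) and (\ref{upper}). This completes the proof.

As $L\to\infty$, every chord of the IV curve thus has a slope between $v_-/(\eta v+Kb)$ and $v_+/(\eta v-Kb)$. Both equal $\eta^{-1}[1+O(1/v)]$. Neither depends on $T$, so a rounded threshold with an activated mobility is excluded as well. Only the range of the pins along $x$ was used, and they may be extended across the flow, as columnar defects are.

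The power $1/L$ cannot be improved under these hypotheses. Take $T=0$ and a single planar defect, $F=-G(x)\sin(2\pi u/a)$ with $G\ge0$ and $I=\int_0^LG\,dx>0$, its phase absorbed into $u$. Let $\chi_0$ be periodic with $\eta v\chi_0'=1-LG/I$, and let $\chi(x)=\int_0^\infty e^{-\tau}\chi_0(x+c\tau/\eta v)\,d\tau$. Then $\Lop\chi=1-LG/I$, and $\chi$ varies by at most $L/\eta v$. For
\[
f=L^{-1}\min(\eta va/4,\;I/\sqrt2)
\]
the static function $U=a/8+f(\chi-\min\chi)$ lies in $[a/8,3a/8]$, and so $\Lop U-F\ge f$. Hence $V(f)\le0$. By symmetry $V(-f)\ge0$, and therefore $f_c\ge f$.

The proof suggests why the Larkin argument fails. A force $\eta va/L$ tilts the channels by one row over the length of the sample, and a kink takes up the mismatch. Pinning can change the speed of this kink by at most $v_*$. For $v>v_*$ the kink is swept downstream, and each lap moves the lattice sideways by one row. Moving kinks have been seen in the transverse depinning of a simulated string \cite{String}. Equation (\ref{larkin}) can be written $f_c\sim\eta va/R_x$, with $R_x$ the Larkin length along the flow. It is our bound at $L\sim R_x$, but the threshold does not saturate there.

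Static channels are compatible with this result. Set $T=0$ and prescribe time independent values of $u$ at $x=0$ and $x=L$. With $\Gamma=\eta(v^2-v_*^2)/4c$, the function $\psi=e^{\eta vx/2c-\Gamma t}$ obeys $\Lop\psi=K\psi$. The difference $w$ of any two solutions therefore satisfies $|w|\le\psi\max|w(\cdot,0)|$. Applied to $u(t+\tau)-u(t)$ for $0\le\tau\le1$, this shows that $u$ converges to a static pattern. Applied to two initial states, it shows that the pattern is unique. Reading $x$ as a time is the basis of Haga's dimensional reduction \cite{Haga}, whose failure he attributes to multiple stationary states. With these boundary conditions there is no such multiplicity for $v>v_*$.

We now turn to Gaussian and Poisson disorder, for which no finite $K$ exists. Take $b$ as the unit of length, let $L$ and $W$ be integers, and let each pin vanish for $|\br-{\bf R}_j|_\infty\ge1$. Divide the sample into unit cells centered at integer points $z=(x_z,\by_z)$. Assume that the cell strengths
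\[
k_z=\sum_{{\bf R}_j\in z}\max_\br K_j(\br)
\]
are independent and identically distributed. Call a cell strong if $k_z>k_0\equiv\epsilon\eta v$. Set $m_z=\lceil k_z/k_0\rceil$ for strong cells and $m_z=0$ otherwise, and let $p=\overline{e^{m_z}{\bf 1}_{m_z\ge1}}$.

Our second result is the following. {\it There are constants $\epsilon,C>0$, depending only on $d$, such that for $\eta v\ge Cc$, any $T\ge0$ and $f_1<f_2$,}
\begin{equation}
\overline{f_c}\le f_0,\qquad
\overline V(f_2)-\overline V(f_1)\ge\frac{f_2-f_1-2f_0}{4\eta},
\label{second}
\end{equation}
{\it where}
\begin{equation}
f_0=\eta va\Big[Cp^{1/d}+\frac{1+\ln(1+2pLW^{d-1})}{L}\Big].
\label{f0}
\end{equation}

The idea is to cover the strong cells with static kinks, and to show that few are needed. Take $m_z$ copies of each cell with $1\le x_z\le L$. Order the copies of one cell linearly. Let a copy of $z$ precede a copy of $z'$ if $x_{z'}-x_z>|\by_{z'}-\by_z|$, with distances measured on the torus. This is a partial order. Let $N$ be the size of its longest chain. Grouping the copies by the size of the longest chain ending at them gives $N$ classes, in each of which no two copies are comparable \cite{Mirsky}.

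The members of a class lie in distinct cells and satisfy $|x_z-x_{z'}|\le|\by_z-\by_{z'}|$. They therefore lie on the surface $x=\min_z(x_z+|\by-\by_z|)$, the minimum running over the class. Smoothing this function over a unit ball changes it by at most 1 and gives a periodic $\gamma(\by)$ with $|\nabla\gamma|\le1$ and $|\nabla^2\gamma|\le C_1(d)$. The pins of a cell $z$ act only where $|\br-z|_\infty<3/2$. For $z$ in the class, such points have $|\xi|\le D\equiv3+2\sqrt d$, where $\xi=x-\gamma(\by)$.

For $\eta v\ge2(C_1+2)c$, a static kink on this surface obeys
\[
\Lop\theta(\xi)=(\eta v+c\nabla^2\gamma)\theta'-c(1+|\nabla\gamma|^2)\theta''\ge\tfrac12\eta v\,\theta' .
\]
Choose $\epsilon=3^{-d}\theta'(D)/4a$ and put $K_0=3^dk_0$, so that $K_0\le\eta v/16$. Splitting the right side into two halves and using Eq.~(\ref{kink}), we find
\begin{equation}
\Lop\theta(\xi)\ge K_0\|\theta\|+aK_0{\bf 1}_{|\xi|\le D}.
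\label{static}
\end{equation}
Similarly a flat moving kink $\theta(x-vt/2)$ obeys $\Lop\theta\ge\frac14\eta v\theta'\ge K_0\|\theta\|$.

Let $h$ be the sum of the $N$ static kinks and $n\ge0$ moving ones, each repeated as in Eq.~(\ref{train}). Then $s=(N+n)a/L$. At most $3^d$ cells act at a given point $\br$. Let $M$ be the sum of their $m_z$. Each surface contains at most one copy of each cell, so at least $3^{-d}M$ static kinks have $|\xi|\le D$ at $\br$. Therefore
\[
\Lop h\ge K_0\|h\|+ak_0M .
\]
The weak cells contribute at most $K_0$ to $\sum_jK_j(\br)$, and the strong ones at most $k_0M$. Since $\|\cdot\|\le a/2$, the first inequality of Eq.~(\ref{error}) gives
\[
|E|\le K_0(s+\|h\|)+ak_0M/2 .
\]
The right side of Eq.~(\ref{resid}) is thus at most $f+2\eta vs$, and
\begin{equation}
V\big(f+2\eta va(N+n)/L\big)\ge\tilde V(f)+nva/2L .
\label{key2}
\end{equation}

The number $N$ does not depend on the phases. At fixed positions and shapes, $\tilde F$ and $F$ therefore still have the same distribution. Taking $n=1$ and arguing as after Eq.~(\ref{key}) gives $\overline{f_c}\le\eta va(\overline N+1)/L$. For the IV curve take $n=\lfloor(f_2-f_1)L/2\eta va\rfloor-N$. The phase average of $V(f_2)-V(f_1)$ is at least $nva/2L$, by Eq.~(\ref{key2}) if $n\ge0$ and by monotonicity if $n<0$. This proves Eq.~(\ref{second}) with $\eta va(\overline N+1)/L$ in place of $f_0$.

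It remains to bound $\overline N$. We count chains, as in the longest increasing subsequence problem \cite{Hammersley}, and may assume $0<p<\infty$. A chain of cells has $LW^{d-1}$ possible starting points. A step of length $l$ along $x$ has at most $(2l)^{d-1}$ end points, and the step lengths add up to at most $L$. For every $\alpha>0$ we have $\sum_{l\ge1}(2l)^{d-1}e^{-\alpha l}\le A\alpha^{-d}$, with $A=A(d)$. We bound $e^N$ by the sum of $\exp(\sum m_z)$ over all chains of strong cells, including the empty one. Independence gives
\[
\overline{e^N}\le1+pLW^{d-1}e^{\alpha L}\sum_{q\ge0}(pA\alpha^{-d})^q .
\]
For $\alpha=(2Ap)^{1/d}$ the series equals 2. Jensen's inequality then yields $\overline N\le\alpha L+\ln(1+2pLW^{d-1})$, which proves Eq.~(\ref{f0}).

For any $\tau\ge1/k_0$ the definition of $p$ gives $p\le e^{2-\tau k_0}\,\overline{e^{\tau k_z}}$. A Gaussian medium is obtained by placing in each cell a fixed smooth envelope times an independent, smooth, stationary and periodic Gaussian function of $u$. Stationarity supplies the uniform phase, and $\ln\overline{e^{\tau k_z}}=O(\tau^2)$ at large $\tau$. For Poisson pins of bounded strength, $\ln\overline{e^{\tau k_z}}$ grows at most exponentially. Optimizing over $\tau$, and letting $L\to\infty$ with $\ln W=o(L)$, we obtain at large $v$
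\begin{equation}
\limsup_{L\to\infty}\overline{f_c}\le
\begin{cases}
e^{-{\rm const}\cdot v^2}&\text{(Gaussian)},\\
e^{-{\rm const}\cdot v\ln v}&\text{(Poisson)}.
\end{cases}
\label{rare}
\end{equation}
Both bounds contradict the $v^{-2}$ law predicted in $d=2$ and the simple exponential predicted in $d=3$.

One may ask whether these results depend on the continuum limit, the random phases or the periodic boundaries. To remove all three, consider an infinite two dimensional Bravais lattice of vortices at positions $(x_i+vt,\,y_i+u_i)$, with
\begin{equation}
\eta\dot u_i=\sum_j\kappa_{ij}(u_j-u_i)+\Phi(x_i+vt,y_i+u_i)+f+\zeta_i .
\label{lattice}
\end{equation}
The springs $\kappa_{ij}\ge0$ are symmetric, translation invariant and of finite range. The $\zeta_i$ are independent white noises of equal strength. The lattice may have any orientation; let $a_0$ be such that every interval of length $a_0$ contains some $x_i$. The pinning force is evaluated at the actual vortex positions, so its time dependent components are included. We take
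\[
\Phi(x,y)=\sum_n\Phi_n(x-X_n,y),\qquad X_n=X_0+n\ell,
\]
with an independent offset $X_0$ uniform in $[0,\ell)$. The strips of pins $\Phi_n$ are independent and identically distributed, smooth, uniformly bounded and stationary in $y$. They vanish for $|x-X_n|\ge b$, and $\sum_n\sup_y|\partial_y\Phi_n|\le K$. Then $\Phi$ is stationary in the plane. If all $u_i$ start from zero, their average over disorder and noise, $\overline u(f,t)$, does not depend on $i$.

Our third result holds at every time. {\it For any $\lambda>0$ define $v_\lambda$ by}
\[
\eta\lambda v_\lambda=K+\sum_j\kappa_{ij}\big[\cosh\lambda(x_j-x_i)-1\big].
\]
{\it Then for all $t\ge0$ and $f_1<f_2$,}
\begin{equation}
\frac{\overline u(f_2,t)-\overline u(f_1,t)}{f_2-f_1}\ge\frac{(v-v_\lambda)t-a_0-1/\lambda}{\eta v+Kb}.
\label{third}
\end{equation}

For the proof put $s=(f_2-f_1)/(\eta v+Kb)$ and $\tilde\Phi(x,y)=\sum_n\Phi_n(x-X_n,y+sX_n)$. This field has the distribution of $\Phi$, and $|\tilde\Phi(x,y)-\Phi(x,y+sx)|\le Kbs$. Let $\tilde u$ be the solution with $\tilde\Phi$ and $f_1$, and $u$ the solution with $\Phi$, $f_2$ and the same noise. Set
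\[
U_i=\tilde u_i+s(x_i+vt)-h_i,\qquad h_i=\frac s\lambda e^{\lambda(x_i+v_\lambda t)} .
\]
The linear term produces no spring force, and $\eta\dot h_i-\sum_j\kappa_{ij}(h_j-h_i)=Kh_i$. The force $\tilde\Phi$ on $\tilde u_i$ differs from the force $\Phi$ on $U_i$ by at most $K(bs+h_i)$. Hence $U$ satisfies Eq.~(\ref{lattice}) at force $f_2$ with $\le$ in place of equality. Also $U_i(0)\le0$, because $e^\xi\ge\xi$. The noise cancels in $U_i-u_i$, which is bounded above on finite time intervals, uniformly in $i$. Gronwall's inequality for the supremum of its positive part gives $U_i\le u_i$. At a site with $-v_\lambda t-a_0\le x_i\le-v_\lambda t$ this implies
\[
u_i-\tilde u_i\ge s\big[(v-v_\lambda)t-a_0-1/\lambda\big],
\]
and averaging proves Eq.~(\ref{third}). For $v>\inf_\lambda v_\lambda$ the mean transverse velocity therefore has no plateau at any force. This excludes both a threshold and a staircase of locking steps in this model.

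Our proofs rest on the no-passing rule. They do not cover longitudinal displacements or dislocations, both present in molecular dynamics, and they do not explain the size independence reported there. They do identify the scale $\eta va/2L$ below which a threshold may be due to the periodic box. In Ref.~\cite{MSZ}, $\eta v\approx0.6$ and $a=\sqrt3/2$. A square box of 1500 vortices has $L\approx36$, so this scale is $0.007$, while the measured threshold is $0.006\pm0.001$. For the largest box and drive of Ref.~\cite{OR} the two numbers are about $0.027$ and $0.005$. A decisive test needs $L\gg\eta va/2f_c$, which long narrow samples can provide, since Eq.~(\ref{main}) does not involve $W$.

To summarize, we proved that the elastic moving glass with bounded pinning has no bulk transverse critical force for $v>v_*$, and that its transverse mobility approaches the flux flow value at high velocity, uniformly in temperature. Static channels exist, but they do not pin the lattice sideways. For unbounded disorder any remaining threshold obeys Eq.~(\ref{rare}). Whether it is strictly positive, and how $f_c$ behaves for $v<v_*$, are left open.

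\begin{thebibliography}{99}
\bibitem{Blatter} G. Blatter {\it et al.}, Rev. Mod. Phys. {\bf 66}, 1125 (1994).
\bibitem{KV} A. E. Koshelev and V. M. Vinokur, Phys. Rev. Lett. {\bf 73}, 3580 (1994).
\bibitem{GL} T. Giamarchi and P. Le Doussal, Phys. Rev. Lett. {\bf 76}, 3408 (1996).
\bibitem{LG} P. Le Doussal and T. Giamarchi, Phys. Rev. B {\bf 57}, 11356 (1998).
\bibitem{BMR} L. Balents, M. C. Marchetti, and L. Radzihovsky, Phys. Rev. B {\bf 57}, 7705 (1998).
\bibitem{MSZ} K. Moon, R. T. Scalettar, and G. T. Zim\'anyi, Phys. Rev. Lett. {\bf 77}, 2778 (1996).
\bibitem{OR} C. J. Olson and C. Reichhardt, Phys. Rev. B {\bf 61}, R3811 (2000).
\bibitem{Fangohr} H. Fangohr, P. A. J. de Groot, and S. J. Cox, Phys. Rev. B {\bf 63}, 064501 (2001).
\bibitem{RR} C. Reichhardt and C. J. Olson Reichhardt, Phys. Rev. B {\bf 76}, 214305 (2007).
\bibitem{Lefebvre} J. Lefebvre, M. Hilke, and Z. Altounian, Phys. Rev. B {\bf 78}, 134506 (2008).
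\bibitem{Review} C. Reichhardt and C. J. Olson Reichhardt, Rep. Prog. Phys. {\bf 80}, 026501 (2017).
\bibitem{Granato} E. Granato {\it et al.}, arXiv:1109.0247.
\bibitem{Middleton} A. A. Middleton, Phys. Rev. Lett. {\bf 68}, 670 (1992).
\bibitem{STS} U. Schulz, J. Villain, E. Br\'ezin, and H. Orland, J. Stat. Phys. {\bf 51}, 1 (1988).
\bibitem{Saarloos} For a review, including convective instability, see W. van Saarloos, Phys. Rep. {\bf 386}, 29 (2003).
\bibitem{DDS} N. Dirr, P. W. Dondl, and M. Scheutzow, Interfaces Free Bound. {\bf 13}, 411 (2011).
\bibitem{Kingman} J. F. C. Kingman, Ann. Probab. {\bf 1}, 883 (1973).
\bibitem{String} C. Reichhardt and C. J. Olson, arXiv:cond-mat/0103105.
\bibitem{Haga} T. Haga, arXiv:1703.09486; arXiv:1804.11059.
\bibitem{Mirsky} L. Mirsky, Amer. Math. Monthly {\bf 78}, 876 (1971).
\bibitem{Hammersley} J. M. Hammersley, in {\it Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability}, Vol.~1 (1972), p.~345.
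\end{thebibliography}
\end{document}
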